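\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\title[Beyond the transition point]{Low-lying zeros of Hecke $L$-functions of fixed order:\\ Beyond the transition point}
\author{Claude}
\date{Autonomous unpublished manuscript}

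\begin{document}

\begin{abstract}
For every $r\ge3$ and every number field containing the $r$-th roots of unity, we compute the $1$-level density of the $L$-functions attached to $r$-th power residue symbols. With no unproved hypothesis, we obtain the Katz--Sarnak main term, all lower order terms and a power saving when the Fourier transform of the test function is supported in $(-\frac54,\frac54)$. Thus the transition at the point $1$, known for quadratic characters, is absent in every higher order. Under GRH the same holds for squarefree moduli, and for cubic characters over the Eisenstein field we reach $(-\frac43,\frac43)$. This improves the range $(-\frac{13}{11},\frac{13}{11})$ of David and G\"ulo\u{g}lu and shows that at least a quarter of these cubic $L$-functions are nonzero at the central point.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\ge3$ and a number field $F$ containing the $r$-th roots of unity. Our subject is the low-lying zeros in the two families
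\[
\mathcal F:=\{L(s,\chi_u): u\in\cU \text{ is not an $r$-th power}\},\qquad
\mathcal F^*:=\{L(s,\chi_u): 1\neq u\in\cU \text{ is squarefree}\}.
\]
They are defined as follows. Let $D_F$ and $n_F$ be the discriminant and the degree of $F$. Let $S$ be a finite set of places, containing those above $rD_F\infty$, such that $\mathcal O_S$ is a principal ideal domain. Let $\fc$ be an ideal divisible by $r^2$, whose prime factors are the finite places in $S$, such that every $x\equiv1 \pmod \fc$ is an $r$-th power in $F_v$ for all $v\in S$. We write $\cI$ for the set of integral ideals prime to $S$, and $|a|$ for the norm of an ideal $a$. The set $\cU$ consists of the $u\in\cI$ with a generator $u_0\equiv 1\pmod\fc$, and $\chi_u$ is the primitive Hecke character attached to the $r$-th power residue symbol $(\frac{u_0}{\cdot})$. Both families are indexed by $u$, so $\mathcal F$ contains repetitions.

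These are the higher order analogues of the quadratic families of \"Ozl\"uk and Snyder \cite{OS} and of Fiorilli, Parks and S\"odergren \cite{FPS1,FPS2}. The latter authors showed that, for quadratic characters, the lower order terms of the $1$-level density change shape together with the main term when the Fourier support passes $1$. They also showed that the Ratios Conjecture \cite{CFZ} predicts this transition. The point $1$ is where orthogonality of characters ceases to suffice. Our goal is to pass it for every $r\ge3$.

Let $w\ge0$ be a nonzero smooth function with compact support in $(0,\infty)$. For large $X$ put $L:=\log X$ and
\begin{equation}\label{eq:density}
\mathcal D(\phi;X):=\frac1{W(X)}\sum_{u}w\Big(\frac{|u|}X\Big)\sum_{\gamma_u}\phi\Big(\gamma_u\frac L{2\pi}\Big),
\qquad W(X):=\sum_u w\Big(\frac{|u|}X\Big).
\end{equation}
Here $u$ runs over the indices of $\mathcal F$, and $\frac12+i\gamma_u$ runs over the nontrivial zeros of $L(s,\chi_u)$; the $\gamma_u$ need not be real. We define $\mathcal D^*(\phi;X)$ in the same way for $\mathcal F^*$. The function $\phi$ is real, even and Schwartz, and $\widehat\phi$ is supported in $[-\sigma,\sigma]$. The Katz--Sarnak conjecture \cite{KS} predicts unitary symmetry, that is, that both densities tend to $\widehat\phi(0)$ for every $\sigma$.

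For $\sigma>1$ one meets sums of $r$-th order Gauss sums over primes. Over number fields, the published results that we know in this range assume the Generalized Riemann Hypothesis (GRH) and concern three values of $r$. Gao and Zhao reached $\sigma<\frac{20}{19}$ for $r=4$ \cite{GZ4} and $\sigma<\frac{45}{43}$ for $r=6$ \cite{GZ6}. David and G\"ulo\u{g}lu \cite{DG} reached $\sigma<\frac{13}{11}$ for $\mathcal F^*$ in the \emph{Eisenstein case}
\[
r=3,\qquad F=\mathbb Q(\sqrt{-3}),\qquad \fc=(9).
\]
Over $\mathbb F_q(t)$, where GRH is a theorem, David, Florea and Lal\'in \cite{DFL} passed the point $1$ for every $r$, by an amount depending on $r$; for $r=3$ their range is $\sigma<\frac65$. Our first theorem is unconditional, and its range depends on neither $r$ nor $F$.

\begin{theorem}\label{thm:main}
Suppose that $\sigma<\frac54$. Then there exists $\delta>0$ such that
\begin{align}\label{eq:main}
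\mathcal D(\phi;X)=\,&\widehat\phi(0)+\frac{\widehat\phi(0)}L\bigg(\log\frac{|D_F|}{(2\pi)^{n_F}}+\frac{\int_0^\infty w(x)\log x\,dx}{\int_0^\infty w(x)\,dx}-\sum_{p\notin S}c_p\log|p|\bigg)\notag\\
&+\frac{n_F}L\int_{\mathbb R}\Re\frac{\Gamma'}{\Gamma}\Big(\frac12+\frac{2\pi ix}L\Big)\phi(x)\,dx
-\frac2L\sum_{\substack{p\in S\\ j\ge1}}\frac{\log|p|}{|p|^{j/2}}\,\widehat\phi\Big(\frac{j\log|p|}L\Big)\\
&-\frac2L\sum_{\substack{p\notin S\\ j\ge1}}\pi_p\frac{\log|p|}{|p|^{rj/2}}\,\widehat\phi\Big(\frac{rj\log|p|}L\Big)+O(X^{-\delta}),\notag
\end{align}
where $p$ denotes a prime ideal, $\pi_p=(1-|p|^{-1})/(1-|p|^{-r})$ and $c_p=(|p|-1)^{-1}-1+\pi_p$.
\end{theorem}

\begin{remark}
Since $r\ge3$, the right-hand side of \eqref{eq:main} has an expansion in powers of $1/L$ whose coefficients involve only the derivatives of $\widehat\phi$ at $0$. The terms in $\widehat\phi(1),\widehat\phi\,'(1),\dots$ found in \cite{FPS1,FPS2} therefore have no counterpart for any $r\ge 3$.
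\end{remark}

For squarefree moduli we assume GRH for the Hecke $L$-functions of $F$.

\begin{theorem}\label{thm:grh}
Assume GRH. Suppose that $\sigma<\frac54$, or that we are in the Eisenstein case and $\sigma<\frac43$. Then, for some $\delta>0$, the density $\mathcal D^*(\phi;X)$ is given by the right-hand side of \eqref{eq:main} with $\pi_p=|p|/(|p|+1)$ and $c_p=0$.
\end{theorem}

\begin{corollary}\label{cor}
Assume GRH. In the Eisenstein case, $L(\frac12,\chi_u)\neq0$ for a proportion at least $\frac14-o(1)$ of the squarefree $u\in\cU$ with $|u|\le X$. For general $r$ and $F$ the same holds with $\frac15$ in place of $\frac14$.
\end{corollary}

The proportion obtained in \cite{DG} is $\frac2{13}$. Mollifiers give unconditional positive proportions; see \cite{DdFDS} for the Eisenstein case and \cite{DIPP} for general $r$.

\begin{remark}
We do not extend the range $(-2,2)$ known under GRH for quadratic characters, and the full conjecture remains open for every $r$. Our saving comes from the symbol $(\frac mn)^2$ in the Gauss sum of modulus $mn$, and this symbol does not oscillate when $r=2$.
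\end{remark}

Following Heath-Brown and Patterson \cite{HBP}, we split the sum over primes into linear and bilinear sums. For primes of norm $Y$, Poisson summation in $u$ creates a frequency of norm up to $V=Y/X$. We keep the sum over this frequency, so that the bilinear sums become trilinear. They are estimated in Section \ref{sec:bilinear}, using a bound for all the eigenvalues in the large sieve (Section \ref{sec:sieve}). The linear sums are values of Kubota's Eisenstein series. In Section \ref{sec:linear} we bound them through their $L^2$-norm, which costs only the square root of the level, whatever $r$ is. Section \ref{sec:primes} combines these estimates, Section \ref{sec:cubic} treats the Eisenstein case, and Section \ref{sec:proofs} completes the proofs.

\section{Two summation formulas}\label{sec:prelim}

All lengths and norms below are at most $X^{O(1)}$. We write $A\lle B$ if $A\ll_\eps X^\eps B$ for every $\eps>0$. Implied constants may depend on $F,r,\fc,w,\phi$. Unless stated otherwise, variables of summation lie in $\cI$. The notation $a\sim A$ means $A\le|a|<2A$, and $\sum^\flat$ is a sum over squarefree ideals. The \emph{powerful part} of $a$ is the product of the $p^k\|a$ with $k\ge2$. There are $O(H^{1/2})$ powerful ideals $h$ with $|h|\le H$, and they satisfy $|\rad h|\le|h|^{1/2}$. Note that $F$ is totally complex.

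Choose a generator in $\mathcal O_S$ for each prime of $\cI$, and extend this choice multiplicatively. In the symbol $(\frac ab)$ with $a,b\in\cI$, the upper entry stands for its generator. The symbol and all its powers are $0$ if $(a,b)\neq1$. The \emph{class} $[a]$ is the image of the generator in the finite group $\prod_{v\in S}F_v^\times/F_v^{\times r}$. The reciprocity law gives
\begin{equation}\label{eq:recip}
\leg ab=\rho([a],[b])\leg ba,\qquad\qquad \chi_u(n)=\leg nu\quad(u\in\cU,\ (n,u)=1),
\end{equation}
where $\rho$ is a product of Hilbert symbols. In particular $\chi_u$ does not depend on $u_0$. Its conductor is the product of the primes $p$ with $r\nmid\operatorname{ord}_pu$, it is trivial exactly when $u$ is an $r$-th power, and $\chi_u(p)=1$ for $p\in S$.

\begin{lemma}\label{lem:count}
There is a constant $\varkappa>0$ such that, for every ray class $\mathcal C$ modulo $\fc$, all $Z>0$ and all $n\in\cI$,
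\[
\sum_{u\in\mathcal C}w\Big(\frac{|u|}Z\Big)\leg nu=\one_{n\text{ is an $r$-th power}}\;\varkappa Z\prod_{p\mid n}\Big(1-\frac1{|p|}\Big)+O_\eps(|n|^{1/2+\eps}).
\]
\end{lemma}

\begin{proof}
Detect $\mathcal C$ with characters $\eta$ modulo $\fc$, apply Mellin inversion, shift to $\Re(s)=0$ and use the convexity bound. If $n$ is not an $r$-th power, then $\eta\cdot(\frac n\cdot)$ is ramified outside $S$ and there is no pole.
\end{proof}

For $j\not\equiv0\pmod r$ and $p\notin S$, let $g_j(p)$ be the local root number at $p$ of the Hecke character $(\frac p\cdot)^j$, taken with respect to the standard additive character. We extend $g_j$ to squarefree ideals by
\begin{equation}\label{eq:gauss}
g_j(ab)=g_j(a)g_j(b)\leg ab^j\leg ba^j .
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $\eta$ be a ray class character modulo $\fc$, and let $\Psi\in C_c^\infty(0,\infty)$ or $\Psi(y)=e^{-y}$. Let $a,b,h$ be pairwise coprime, with $a$ and $b$ squarefree. Let $h_0$ be the $r$-th-power-free part of $h$, put $f=\rad h_0$, and suppose that $fab\ne1$. Then
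\begin{multline*}
\sum_n\eta(n)\leg hn\leg an^j\leg bn^{-j}\Psi\Big(\frac{|n|}N\Big)\\
=\sum_{e\mid(\rad h)/f}\frac{\theta N\,\xi_j(a)\xi_{-j}(b)}{|e|\,|fab|^{1/2}}
\sum_k\overline{\eta(k)\leg{h_0}k}\leg ak^{-j}\leg bk^j\Psi^*\Big(\frac{|k|N}{|efab|}\Big),
\end{multline*}
where
\[
\xi_j(a)=g_j(a)\eta(a)\leg ha\leg a{ef}^j .
\]
The factor $\theta$ has modulus $1$ and depends on $a,b$ only through their classes. The function $\Psi^*$ depends only on $\Psi,\eta,j,[h],[a],[b]$. Its Mellin transform is holomorphic in $\Re(s)>0$ and decays rapidly on vertical lines there.
\end{lemma}

\begin{proof}
Let $\psi$ be the primitive Hecke character attached to $\eta\cdot(\frac{h_0}\cdot)(\frac a\cdot)^j(\frac b\cdot)^{-j}$. Its conductor outside $S$ is $fab\neq1$. The left-hand side is the sum of $\psi(n)\Psi(|n|/N)$ over $n$ prime to $(\rad h)/f$. M\"obius inversion removes this condition and gives the sum over $e$, with a factor $\mu(e)\psi(e)$. The functional equation reads
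\[
L^S(1-s,\psi)=|fab|^{s-1/2}\,\gamma_S(s)\,L^S(s,\overline\psi)\prod_{p\mid fab}\epsilon_p(\psi),
\]
where $\gamma_S$ depends only on the local components of $\psi$ at $S$. It is holomorphic and polynomially bounded in closed vertical strips of $\Re(s)>0$. It vanishes at $s=1,2,\dots$, and so cancels the poles of $\Gamma(1-s)$ when $\Psi(y)=e^{-y}$.

If $p$ occurs in $x=h_0a^jb^{-j}$ with exponent $i\neq0$, then at $p$ the character $\psi$ is the product of the tame character $(\frac p\cdot)^i$ and an unramified one. Hence $\epsilon_p(\psi)=g_i(p)\eta(p)(\frac{xp^{-i}}p)$; see \cite[\S3]{Ta}. In the product over $p$, the only factor involving both $a$ and $b$ is $(\frac ab)^j(\frac ba)^{-j}=\rho([a],[b])^j$. Mellin inversion gives the result.
\end{proof}

\begin{remark}\label{rem:sep}
If $|a|\asymp A$ and $|b|\asymp B$, we may truncate the sum at $|k|\le X^\eps|ef|AB/N$ with a negligible error. We may then fix $[a]$ and $[b]$ and separate the variables in $\Psi^*$ by Mellin inversion on $\Re(s)=\eps$, $|\Im(s)|\le X^\eps$. This costs a factor $\lle1$, and we do it in every application of the lemma.
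\end{remark}

\section{The eigenvalues in the large sieve}\label{sec:sieve}

The case $i=1$ of the following proposition is the large sieve of Heath-Brown \cite{HB} and of Blomer, Goldmakher and Louvel \cite{BGL}; see also \cite{dF}. We run their recursion in a Schatten norm.

\begin{proposition}\label{prop:sieve}
Let $j\not\equiv0\pmod r$ and $M,N\ge1$. The eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of the form
\[
\sumflat_{|n|\le N}\bigg|\sumflat_{|m|\le M}x_m\leg mn^j\bigg|^2
\]
satisfy $\lambda_i\lle M+N+(MN)^{2/3}i^{-1/3}$.
\end{proposition}

\begin{proof}
Take $0<j<r$, and let $\ell=r/(r,j)$. If $\ell=2$, the characters $(\frac m\cdot)^j$ form a quadratic Hecke family in the sense of Goldmakher and Louvel, and \cite[Theorem 1.1]{GL} gives $\lambda_1\lle M+N$. We therefore assume that $\ell\ge3$.

Let $\|\cdot\|_p$ be the $\ell^p$-norm of the singular values. Besides H\"older's inequality we need three facts.
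\begin{itemize}
\item[(i)] A matrix $E$ with blocks $E_{h,h'}$ satisfies $\|E\|_3^2\le\sum\|E_{h,h'}\|_3^2$ (cf.\ \cite{BK}). For a row of blocks this is the triangle inequality for $\|EE^*\|_{3/2}$, and one then repeats the argument for a column.
\item[(ii)] Replacing one entry by $0$ at most doubles $\|E\|_3$.
\item[(iii)] Multiplying the $(a,b)$ entry by $\one_{(a,b)=1}$ increases $\|E\|_3$ by a factor $\lle1$. This is clear for $\|\cdot\|_2$. It holds for the operator norm because $\one_{(a,b)=1}=\sum_l\mu(l)\one_{l\mid a}\one_{l\mid b}$ is an inner product of vectors of length $\lle1$. Interpolation gives the claim.
\end{itemize}

Let $R(M,N)=\|J\|_6^2=\|JJ^*\|_3$, where $J$ has entries $(\frac mn)^j$ for \emph{all} $|m|\le M$ and $|n|\le N$. By \eqref{eq:recip}, using $(\frac nm)^j$ instead changes this by a bounded factor. We prove by induction on $\nu\ge0$ that
\begin{equation}\label{eq:induction}
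R(M,N)\lle NM^{1/3}\qquad\text{if}\quad 1\le M\lle N^{\nu/(\nu+1)}.
\end{equation}
This means that a factor $X^\eps$ in the hypothesis costs $X^{O_\nu(\eps)}$ in the conclusion. For $\nu=0$ it follows from $R(M,N)\le\|J\|_2^2\ll MN$.

Assume \eqref{eq:induction} for $\nu$, and let $M\lle N^{(\nu+1)/(\nu+2)}$. By the triangle inequality we may restrict to the $m\sim M$ whose powerful part is $\sim H$. As a Hermitian form, $JJ^*$ is then $\ll G$, where
\[
G(m,m')=\sum_ne^{-|n|/N}\leg mn^j\leg{m'}n^{-j}.
\]
Write $G=G_0+G_1$, where $G_0$ contains the entries for which $m/m'$ is an $\ell$-th power. The matrix $G_0$ is block diagonal, with entries $O(N)$ and a block of size $O((M/|m_0|)^{1/\ell})$ for each $\ell$-th-power-free $m_0$. As $\ell\ge3$, we get $\|G_0\|_3\lle NM^{1/3}$. To complete the induction it is enough to show that
\begin{equation}\label{eq:G1}
\|G_1\|_3\lle(MN)^{2/3}.
\end{equation}

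Write $m=ha$ and $m'=h'b$, where $hh'$ is the powerful part of $mm'$. A prime dividing $hh'$ divides the powerful part of $m$ or of $m'$, or else divides each of $m,m'$ exactly once. If $t$ is the product of the primes of the last kind, then
\begin{equation}\label{eq:rad}
|\rad(hh')|\ll H|t|\le\min(|h|,|h'|).
\end{equation}
Let $E_{h,h'}$ have $(a,b)$ entry $G_1(ha,h'b)$ when $(h,a,h',b)$ arises in this way, and $0$ otherwise. Then $G_1=\iota^*E\iota$, where $\iota$ sends the basis vector $m$ to the sum of the basis vectors $(h,a)$ with $ha=m$. The operator norm of $\iota$ is $\lle1$.

Put $A=M/|h|$ and $B=M/|h'|$. We apply Lemma \ref{lem:poisson} to the entries of $E_{h,h'}$, with $h^jh'^{\,r-j}$ in place of $h$. The lemma excludes at most the entry $a=b=1$, and only when that entry belongs to $G_0$; this is harmless by (ii). By \eqref{eq:rad}, the length $K=X^\eps|ef|AB/N$ of the dual sum satisfies
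\[
K\lle AM/N\lle AM^{-1/(\nu+1)}\le A^{\nu/(\nu+1)},
\]
and likewise with $B$. We may assume that $K\ge1$. From (iii), H\"older's inequality and the induction hypothesis we obtain
\[
\|E_{h,h'}\|_3\lle\sum_e\frac{N\big(R(K,2A)R(K,2B)\big)^{1/2}}{|e|(|f|AB)^{1/2}}
\lle\sum_e\frac{NK^{1/3}}{|e||f|^{1/2}}\lle\frac{(MN)^{2/3}}{|hh'|^{1/3}}.
\]
The sum of $|hh'|^{-2/3}$ over the pairs with $hh'$ powerful converges. Thus (i) gives \eqref{eq:G1}, and the induction is complete.

Now let $M\le N$. By positivity we may replace $N$ by $N^{1+\eps}$, so that \eqref{eq:G1} holds, by the case of a large fixed $\nu$. For squarefree $m$ the matrix $G_0$ is diagonal with entries $O(N)$. Weyl's inequality and a dyadic decomposition in $m$ give $\lambda_i\lle N+(MN)^{2/3}i^{-1/3}$. The case $M>N$ follows on transposing, splitting into classes and using \eqref{eq:recip} and Weyl's inequality again.
\end{proof}

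The decay in $i$ gives a saving when one bounded sequence is twisted by many characters.

\begin{lemma}\label{lem:hybrid}
Let $j,j'\not\equiv0\pmod r$, $|\alpha_m|\le1$ and $V,M,K\ge1$. Put $Z=1+V^2/M$ and
\[
A(v,k)=\sumflat_{|m|\le M}\alpha_m\leg mv^{j'}\leg mk^j.
\]
Then
\begin{align}
\sumflat_{|v|\le V}\ \sumflat_{|k|\le K}|A(v,k)|^2&\lle M\big(V(K+M)+Z^{1/3}(VKM)^{2/3}\big),\label{eq:hybrid1}\\
\sumflat_{|v|\le V}\ \sum_{|k|\le K}|A(v,k)|^2&\lle M\,D(V,M,K),\label{eq:hybrid2}
\end{align}
where $D(V,M,K)=VK+Z^{1/3}(VKM)^{2/3}+(ZVK)^{1/2}M$.
\end{lemma}

\begin{proof}
Let $x_v$ be the vector with entries $\alpha_m(\frac mv)^{j'}$, and let $q_1\ge q_2\ge\cdots$ be the eigenvalues of $Q=\sum_vx_vx_v^*$. We have $\tr Q\ll VM$, and Proposition \ref{prop:sieve} gives $q_1\lle M+V+(MV)^{2/3}\ll ZM$. By von Neumann's trace inequality, the left-hand side of \eqref{eq:hybrid1} is at most $\sum_i\lambda_iq_i$, with $\lambda_i$ as in Proposition \ref{prop:sieve} for $N=K$. Splitting at $i=\tr Q/q_1$ shows that $\sum_iq_ii^{-1/3}\ll q_1^{1/3}(\tr Q)^{2/3}$. This proves \eqref{eq:hybrid1}.

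For \eqref{eq:hybrid2}, write $k=k_1k_2$, where $k_2$ is the powerful part and $k_1\sim K_1$. There are $O((K/K_1)^{1/2})$ choices of $k_2$. For each we may use \eqref{eq:hybrid1}, or fix $k_1$ too and apply the large sieve in $v$, which gives $\lle K_1ZM^2$. It remains to note that $\min(VM,K_1ZM)\le(ZVK_1)^{1/2}M$.
\end{proof}

\section{The bilinear sums}\label{sec:bilinear}

For coefficients bounded by $1$ and $V,M,N\ge1$, consider
\[
T=\sum_{|v|\le V}\ \sumflat_{|m|\le M}\ \sumflat_{|n|\le N}c_v\alpha_m\beta_n\leg{mn}v^{-1}\leg mn^2 .
\]
With $Z=1+V^2/M$ as before, set
\begin{align*}
\Delta_1&=V(M+N)+Z^{1/3}(VMN)^{2/3},\\
\Delta_2&=N+V^2M+(ZN)^{1/3}VM+(ZVN)^{1/2}M,\\
\Delta_3&=N+VM+(VMN)^{2/3}.
\end{align*}
Let $\Delta(V,M,N)=\min(\Delta_1,\Delta_2)$ if $r\ge4$, and $\Delta(V,M,N)=\Delta_3$ if $r=3$. Both $\Delta$ and $D$ are nondecreasing in each variable.

\begin{lemma}\label{lem:trilinear}
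We have $T\lle(VMN\Delta)^{1/2}$.
\end{lemma}

\begin{proof}
Fixing the powerful part $v_2$ of $v$ replaces $V$ by $V/|v_2|$, and $\sum|v_2|^{-1/2}\lle1$. So we may assume that $v$ is squarefree. We may also assume that $v\sim V$, that $m\sim M$, and that $[v],[m],[n]$ are fixed.

If $r=3$, the symbols involving $n$ combine to a constant times $(\frac{vm}n)^{-1}$, and $vm$ is squarefree. The bound follows from Proposition \ref{prop:sieve} with $i=1$.

Let $r\ge4$. Cauchy's inequality in $(v,n)$ and \eqref{eq:hybrid1} give the bound with $\Delta_1$. For the bound with $\Delta_2$ we apply Cauchy's inequality in $n$ alone, and must show that
\[
\Sigma:=\sum_ne^{-|n|/N}\bigg|\sumflat_{v,m}c_v\alpha_m\leg mv^{-1}\leg vn^{-1}\leg mn^2\bigg|^2\lle VM\Delta_2 .
\]
Open the square, with variables $v,m,v',m'$, and let $t=(vm,v'm')$. Write
\[
v=t_1v_0,\quad m=t_2m_0,\quad v'=t_1'v_0',\quad m'=t_2'm_0',\qquad t_1t_2=t_1't_2'=t,
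\]
so that $t,v_0,m_0,v_0',m_0'$ are pairwise coprime. The terms with $|t|\ge VM$ contribute $\lle NVM$.

For the other terms, fix $t$ and its two factorizations. Apply Lemma \ref{lem:poisson} with $j=2$, $a=m_0$, $b=m_0'$ and
\[
h=t_1^{r-1}t_2^2\,t_1'\,t_2'^{\,r-2}\,v_0^{r-1}v_0' .
\]
Here $f=f_tv_0v_0'$, where $f_t$ is fixed and $ef_t\mid t$. The dual length is $\lle\tau K$, where
\[
K=\frac{(VM)^2}N,\qquad \tau=\frac{|ef_t|}{|t|^2}\le1 .
\]
By \eqref{eq:recip}, the factor $\xi_2(m_0)$ depends on $v_0'$ only through $(\frac{m_0}{v_0'})^3$, and $\xi_{-2}(m_0')$ depends on $v_0$ only through $(\frac{m_0'}{v_0})^{-3}$. These symbols oscillate because $r\ge4$. They also enforce $(m_0,v_0')=(m_0',v_0)=1$. We remove the condition $(m_0,m_0')=1$ by M\"obius inversion, with a variable $l$. The contribution of given $t_1,t_2,t_1',t_2',e,l$ is then bounded by $X^\eps$ times an expression of the form
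\begin{equation}\label{eq:cross}
\frac{N|t|}{|e||f_t|^{1/2}VM}\ \sumflat_{v_0,v_0'}\ \sum_{|k|\lle\tau K}\big|A_{v_0}(v_0',k)\,A'_{v_0'}(v_0,k)\big| .
\end{equation}
For each $v_0$, the function $A_{v_0}$ is a sum as in Lemma \ref{lem:hybrid}, of length $O(M/|t_2l|)$ and with $(j',j)=(3,-2)$. Similarly $A'_{v_0'}$ has length $O(M/|t_2'l|)$ and $(j',j)=(-3,2)$.

Apply \eqref{eq:hybrid2} for each of the $O(V/|t_1|)$ values of $v_0$. This gives
\[
\sum_{v_0,v_0',k}|A_{v_0}(v_0',k)|^2\lle\frac{VM}{|tl|}D(V,M,\tau K)\le\frac{VM}{|tl|}\tau^{1/2}D(V,M,K),
\]
and the same bound holds for $A'$. Thus \eqref{eq:cross} is $\lle ND(V,M,K)/|tl|$. Summing over the fixed parameters, we find that $\Sigma\lle NVM+ND(V,M,K)=VM\Delta_2$.
\end{proof}

\begin{proposition}\label{prop:II}
Let $q\in\cI$, $|\alpha_m|,|\beta_n|\le1$, $MN\asymp Y$ and $V\ge\max(1,|q|Y/X)$. Then
\[
\sum_{\substack{u\in\cU\\ q\mid u}}w\Big(\frac{|u|}X\Big)\sum_{|m|\asymp M}\ \sum_{|n|\asymp N}\alpha_m\beta_n\leg{mn}u\lle XY^{1/3}+X\big(V\Delta(V,M,N)\big)^{1/2}.
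\]
\end{proposition}

\begin{proof}
Write $m=h_1m_0$ and $n=h_2n_0$, where $h=h_1h_2$ is the powerful part of $mn$, and put $m_0,n_0$ in dyadic ranges. If $h$ is an $r$-th power, we estimate the range $m_0=n_0=1$ trivially. These terms contribute $\lle XY^{1/3}$.

In all other ranges write $u=qu'$, detect the ray class of $u'$ by characters, and apply Lemma \ref{lem:poisson} to $u'$ with $j=1$, $a=m_0n_0$ and $b=1$. By \eqref{eq:recip} and \eqref{eq:gauss}, on fixed classes $\xi_1(m_0n_0)$ is a constant times $\xi_1(m_0)\xi_1(n_0)(\frac{m_0}{n_0})^2$. The dual sum therefore has the shape of $T$, with lengths $\lle V|ef|/|h|\le V$, $O(M/|h_1|)$ and $O(N/|h_2|)$. By Lemma \ref{lem:trilinear}, each triple $(h_1,h_2,e)$ contributes
\[
\lle\frac X{|e|(|f|Y/|h|)^{1/2}}\Big(\frac{V|ef|}{|h|}\cdot\frac Y{|h|}\cdot\Delta\Big)^{1/2}\le X\Big(\frac{V\Delta}{|h|}\Big)^{1/2}.
\]
We conclude by summing over powerful $h$.
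\end{proof}

\section{The linear sums}\label{sec:linear}

Let $\Psi$ range over a bounded subset of $C_c^\infty(0,\infty)$, possibly depending on $m$, and put
\[
I_m=\sum_{\substack{u\in\cU\\ q\mid u}}\sum_nw\Big(\frac{|u|}X\Big)\Psi\Big(\frac{|n|}N\Big)\leg{mn}u .
\]
We use Kubota's theorem \cite{Ku} (see also \cite{BMS}): on the principal congruence subgroup $\Gamma(\fc)$ of $\mathrm{SL}_2(\mathcal O_F)$, the map
\[
\kappa\begin{pmatrix}a&b\\c&d\end{pmatrix}=\leg cd,
\]
with value $1$ if $c=0$, is a homomorphism.

\begin{proposition}\label{prop:I}
If $M,N\ge1$ and $MN\asymp Y$, then
\[
\sum_{|m|\asymp M}|I_m|\lle|q|^2(XY)^{1/2}\Big(\frac YX+\frac{XM^2}Y\Big)^{1/2}\big(M+(XY)^{1/r}\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $m^*\in\cI$ be the ideal of least norm such that $mm^*$ is an $r$-th power. We claim that
\begin{equation}\label{eq:pointwise}
|I_m|^2\lle|q|^4\Big(\frac NX+\frac XN\Big)|m|XN\Big(1+\Big(\frac{XN}{|m^*|}\Big)^{1/r}\Big).
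\end{equation}
If $m=m_1m_2$ with $m_2$ the powerful part, then $m_1^{r-1}\mid m^*$. Hence $\sum_{|m|\asymp M}|m^*|^{-1/(2r)}\ll M^{1/2+1/(2r)}$, and the proposition follows from \eqref{eq:pointwise}. To prove the claim we may assume that $(m,q)=1$, since otherwise $I_m=0$.

We first pass from ideals to elements. Every ideal class contains a multiple $\fb$ of $\fc$ composed of primes in $S$. If $\fb n=(c)$ and $u=(d)$ with $d\equiv1\pmod\fc$, then reciprocity gives $(\frac{mn}u)=(\frac cd)(\frac dm)$. Remove the condition that $(c)\fb^{-1}$ be prime to $S$ by M\"obius inversion, and choose generators by means of smooth partitions of unity for the unit groups. This writes $I_m$ as a sum of $O(1)$ values $E(g_0)$, for various $\fb$ and $\Phi$, where
\[
E(g)=\sum_{x\in\mathcal X}\lambda(x)\Phi(xg/P),\qquad g\in\mathbf G=\mathrm{SL}_2(F_\infty).
\]
Here $\Phi$ lies in a bounded subset of $C_c^\infty((F_\infty^\times)^2)$, and
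\begin{gather*}
\mathcal X=\{(c,d): c\in\fb,\ d\in q,\ d\equiv1\ (\mathrm{mod}\ \fc),\ d\text{ prime to }cm\},\qquad\lambda(c,d)=\leg cd\leg dm,\\
P=(XN)^{1/(2n_F)},\qquad g_0=\operatorname{diag}(t,t^{-1}),\qquad t=(X/N)^{1/(2n_F)}.
\end{gather*}

Every $x\in\mathcal X$ is the bottom row of some $\gamma_x\in\Gamma(\fc)$ with upper right entry in $m$, because $d$ is prime to $c\fc m$. Let $\Gamma$ be the group of matrices in $\Gamma(\fb q)$ with upper right entry in $m$. It is normalized by each $\gamma_x$, and it acts on $\mathcal X$ on the right. There are $O(|q|^3)$ orbits, since $\gamma_x\equiv\gamma_{x'}\pmod{\fb q}$ implies $\gamma_x^{-1}\gamma_{x'}\in\Gamma$. By Kubota's theorem, $\lambda(x\gamma)=\lambda(x)\kappa(\gamma)(\frac{d_\gamma}m)$ for $\gamma\in\Gamma$, where $d_\gamma$ is the lower right entry. Thus $|E|$ is a function on $\Gamma\backslash\mathbf G$.

Let $\Omega$ be a fixed compact neighbourhood of the identity. By Sobolev's inequality, $|E(g_0)|^2$ is bounded by the square integrals over $g_0\Omega$ of finitely many right derivatives of $E$. These derivatives are series of the same form. The map $g_0\Omega\to\Gamma\backslash\mathbf G$ has multiplicity at most
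\[
\#(\Gamma\cap g_0\Omega\Omega^{-1}g_0^{-1})\ll(1+t^{2n_F})(1+t^{-2n_F})\ll\frac XN+\frac NX .
\]
It remains to estimate $\int_{\Gamma\backslash\mathbf G}|E|^2$.

Put $\mathbf n(s)=(\begin{smallmatrix}1&s\\0&1\end{smallmatrix})$. The stabilizer of $x$ in $\Gamma$ is $\gamma_x^{-1}\mathbf n(\fb qm)\gamma_x$. A vector $(z,y)\gamma_x$ lies in $\mathcal X$ if and only if
\[
z\in\fb q,\qquad y\equiv1\pmod\fc,\qquad y\text{ is prime to }zm,
\]
and then $\lambda((z,y)\gamma_x)=\lambda(x)(\frac zy)(\frac ym)$. Unfolding $\overline E$, we see that each orbit contributes
\[
\int_{\mathbf n(\fb qm)\backslash\mathbf G}\overline{\Phi\big((0,1)g/P\big)}\sum_{z,y}\leg zy\leg ym\Phi\big((z,y)g/P\big)\,dg .
\]
Haar measure is the product of Lebesgue measure on the bottom row and Lebesgue measure on $\mathbf n(F_\infty)$. If $z=0$, then $y$ is a unit, and only $O(1)$ units give a nonzero integrand. These terms contribute $O(|qm|XN)$.

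If $z\neq0$, we use $(z,y)\mathbf n(s)=(z,y+zs)$ to unfold again. The contribution of $z$ is
\[
\sum_{y\bmod z\fb qm}\leg zy\leg ym\int_{\mathbf G}\overline{\Phi\big((0,1)g/P\big)}\,\Phi\big((z,0)g/P\big)\,dg .
\]
In the integral, the bottom row lies in a set of volume $O(XN)$, and the unipotent coordinate then lies in a set of volume $O(1/|(z)|)$. Taking a determinant shows that the integral vanishes unless all conjugates of $z$ are $O(P^2)$. So each $z$ contributes $O(|qm|XN)$. By reciprocity $(\frac zy)=(\frac y{z_0})$, where $z_0$ is the part of $(z)$ prime to $S$. The sum over $y$ therefore vanishes unless $z_0m$ is an $r$-th power. This leaves $O((XN/|m^*|)^{1/r})$ ideals $(z)$, each with $\lle1$ admissible generators. We have proved \eqref{eq:pointwise}.
\end{proof}

\section{The sum over primes}\label{sec:primes}

For $q\in\cI$ and $\Psi$ in a bounded subset of $C_c^\infty(0,\infty)$, define
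\[
\mathcal P_q(Y)=\sum_{\substack{u\in\cU\\ q\mid u}}w\Big(\frac{|u|}X\Big)\sum_n\Lambda(n)\leg nu\Psi\Big(\frac{|n|}Y\Big).
\]

\begin{proposition}\label{prop:primes}
Let $1<\sigma<\frac54$ and $\delta=(5-4\sigma)/100$. For $X^{1/2}\le Y\le X^\sigma$ we have
\begin{equation}\label{eq:primes}
\mathcal P_q(Y)\lle|q|^{O(1)}X^{1-\delta/2}Y^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:count} gives $\mathcal P_q(Y)\lle XY^{1/3}+Y^{3/2}$, which suffices if $Y\le X^{1-\delta}$. Otherwise put
\begin{equation}\label{eq:UV}
V=X^{\delta}\,\frac YX\ge1,\qquad U=X^\delta V,
\end{equation}
so that $Y\ge X^{95\delta}V^5\ge U^3$. For $|n|>U$, Vaughan's identity reads
\[
\Lambda=\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1+\Lambda_{>U}*(\mu_{>U}*1).
\]
Smooth dyadic partitions and Mellin inversion reduce us to two kinds of sums with $MN\asymp Y$: linear sums as in Proposition \ref{prop:I} with $M\ll U$, and bilinear sums as in Proposition \ref{prop:II} with $U\ll M\le N$.

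For the linear sums, $Y/X+XM^2/Y\ll X^{4\delta}Y/X$ and $M\ll(XY)^{1/3}$. They are therefore
\[
\lle|q|^2X^{1+2\delta}Y^{1/2}(Y^4/X^5)^{1/6}\le|q|^2X^{1-14\delta}Y^{1/2}.
\]

To the bilinear sums we apply Proposition \ref{prop:II} with $|q|V$ in place of $V$. Since a power of $|q|$ is allowed, it is enough to check that $V\Delta(V,M,N)\ll X^{-\delta}Y$. If $r=3$, then
\[
\frac{V\Delta_3}Y\ll\frac VM+\frac{V^2}N+\Big(\frac{V^5}Y\Big)^{1/3}\ll X^{-\delta}.
\]
If $r\ge4$ and $M\ge X^\delta V^2$, then $Z\le2$ and $V\Delta_1/Y\ll V^2/M+(V^5/Y)^{1/3}\ll X^{-\delta}$. Finally, let $r\ge4$ and $M<X^\delta V^2$. Then $Z\ll X^\delta V^2/M$, so $ZV^3/N\ll X^{-94\delta}$ and
\[
\frac{V\Delta_2}Y\ll\frac VM+\frac{V^3}N+\Big(\frac{ZV^6}{N^2}\Big)^{1/3}+\Big(\frac{ZV^3}N\Big)^{1/2}\ll X^{-\delta}.\qedhere
\]
\end{proof}

\section{The Eisenstein case}\label{sec:cubic}

\begin{proposition}\label{prop:cubic}
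Assume GRH. In the Eisenstein case, \eqref{eq:primes} holds for $X^{1/2}\le Y\le X^\sigma$ whenever $1<\sigma<\frac43$, with $\delta=(4-3\sigma)/100$.
\end{proposition}

As before we may assume that $Y>X^{1-\delta}$. We keep the definitions \eqref{eq:UV} and the decomposition of Section \ref{sec:primes}. Now
\begin{equation}\label{eq:cubicrange}
Y\ge X^{96\delta}V^4\ge U^3,\qquad X^{1/3}Y\le X^{1-16\delta}Y^{1/2}.
\end{equation}

We choose the generators to be $\equiv1\pmod3$, so that $(\frac ab)=(\frac ba)$. Then $g:=g_1$ is the normalized cubic Gauss sum, $g_{-1}=\overline g$, and
\begin{equation}\label{eq:cubicgauss}
g(ab)=g(a)g(b)\leg ab^{-1}.
\end{equation}
By a \emph{twist of level $Q$} we mean a function $a\mapsto(\frac\nu a)\one_{(a,b)=1}$, where $b$ is arbitrary, $\nu\in\mathcal O_F$ is cubefree, and the primes of $\cI$ dividing $\nu$ have a product of norm at most $Q$. By the supplements to cubic reciprocity, every function of $[a]$, or of the ray class of $a$ modulo $9$, is a linear combination of twists of level $1$.

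We need the following consequence of Patterson's work \cite{Pa}. For nonzero $\nu\in\mathcal O_F$, and $\Psi$ supported in a fixed compact subset of $(0,\infty)$ with derivatives $\lle1$,
\[
\sumflat_ag(a)\leg\nu a^{-1}\Psi\Big(\frac{|a|}A\Big)\lle A^{5/6}+A^{1/2}|(\nu)|^{1/4}.
\]
This is the bound for the residue of the associated Dirichlet series together with its convexity bound; see \cite{HBP}, \cite[Lemma 4]{HB} and \cite[Section 3]{BY}. A condition $(a,b)=1$ can be removed by M\"obius inversion and \eqref{eq:cubicgauss}. Hence, for every twist $\psi$ of level $Q$,
\begin{equation}\label{eq:patterson}
\sumflat_ag(a)\psi(a)\Psi\Big(\frac{|a|}A\Big)\lle A^{5/6}+\min\big(A,(AQ)^{1/2}\big)\ll A^{5/6}Q^{1/6}.
\end{equation}

\begin{lemma}\label{lem:cubicI}
If $M\ll U$ and $MN\asymp Y$, then $\sum_{|m|\asymp M}|I_m|\lle|q|X^{1/3+2\delta}Y$.
\end{lemma}

\begin{proof}
The cubes $u$ contribute $O(X^{1/3}N)$ to $I_m$. Write every other $u$ as $ha$, with $h$ the powerful part, and apply Lemma \ref{lem:poisson} to the sum over $n$. As $N\gg X^{1-2\delta}$, the dual variable satisfies $|k|\lle X^{2\delta}|h|^{-1/2}$. There are thus $\lle X^{2\delta}$ triples $(h,e,k)$. For each, we deal with the condition $q\mid ha$ by \eqref{eq:cubicgauss}. The sum over $a$ is then of the form \eqref{eq:patterson}, with $Q\lle|q|MX^{2\delta}\ll|q|X^{2/3}$. Including the factor $N|a|^{-1/2}$, it is $\lle N(X^{1/3}+Q^{1/2})\lle|q|NX^{1/3}$.
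\end{proof}

In the bilinear sums, $\alpha$ is one of $1$, $\Lambda_{>U}$, $\mu_{>U}*1$ and $\mu_{\le U}*\Lambda_{\le U}$, multiplied by a smooth weight. Let $\psi$ be a twist that is not induced by the trivial character. Under GRH, each of these four sequences satisfies
\begin{equation}\label{eq:lindelof}
\sumflat_{\substack{|m|\le x\\ (m,d)=1}}\alpha_{dm}\psi(m)\lle x^{1/2}
\end{equation}
uniformly in $d$. Indeed, when $\alpha$ is $1$, $\mu$ or $\Lambda$ restricted to an interval of norms, the sum with an additional factor $|m|^{-1/2-it}$ is $\lle1$ for $|t|\le X^{O(1)}$. This follows from the standard bounds for $L(s,\psi)/L(2s,\psi^2)$, $1/L(s,\psi)$ and $L'(s,\psi)/L(s,\psi)$ on $\Re(s)=\frac12+\eps$. For a convolution, factor $d=d_1d_2$ and $m=m_1m_2$, remove the condition $(m_1,m_2)=1$ by M\"obius inversion, and apply Perron's formula on $\Re(s)=\frac12$.

The next proof uses the cancellation of cubic Gauss sums under Poisson summation, followed by GRH, in the manner of Dunn and Radziwi\l\l\ \cite{DR}. We also use the Gauss sum that survives in the frequency variable.

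\begin{lemma}\label{lem:cubicII}
Assume GRH. For these sequences $\alpha$, Proposition \ref{prop:II} holds with $\Delta$ replaced by
\[
\Delta_4=N+VM+VN^{1/2}+(|q|V)^{1/3}Y^{2/3}.
\]
\end{lemma}

\begin{proof}
Follow the proof of Proposition \ref{prop:II} and the first step of the proof of Lemma \ref{lem:trilinear}. That is, fix $h_1,h_2,e$ and the powerful part $v_2$ of the frequency. Localize its remaining factor $v$ smoothly to $|v|\asymp V_0\lle V/|v_2|$. Put
\[
M_0=M/|h_1|,\qquad N_0=N/|h_2|,\qquad A=V_0M_0,\qquad Q=|q||hv_2|^{1/2}.
\]
By \eqref{eq:cubicgauss} we have $g(m)(\frac mv)^{-1}=g(vm)\overline{g(v)}$. The sum to be estimated is therefore
\[
T=\sum_{|n|\asymp N_0}\beta_n'\sumflat_{|a|\asymp A}g(a)c_a\leg an^{-1},\qquad
c_a=\sum_{vm=a}\overline{g(v)}\psi_1(v)\,\alpha_{h_1m}\psi_2(m).
\]
Here $\beta'_n\lle1$, the twists $\psi_1,\psi_2$ involve only primes dividing $3qhv_2$, and we have suppressed the weights on $v$ and $m$. It is enough to prove that $|T|^2\lle AN_0\Delta_4$.

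Apply Cauchy's inequality in $n$, with the weight $e^{-|n|/N_0}$, to get $|T|^2\lle N_0\Sigma$. Open the square in $\Sigma$ and put $t=(a,a')$. The terms with $|t|\gg A$, which include the diagonal, contribute $\lle N_0A$. To the others apply Lemma \ref{lem:poisson} with $j=-1$ and with $t^3$ in place of $h$, and remove the condition $(a/t,a'/t)=1$ with a M\"obius variable $l$. Up to a twist, the new factor $\overline g$ cancels $g$. Given $t$, $l$ and $e'\mid t$, the contribution is therefore bounded by $X^\eps$ times
\begin{equation}\label{eq:dualcubic}
\frac{N_0|t|}{|e'|A}\sum_{|k|\le K}|C(k)|^2,\qquad K=\frac{X^\eps|e'|A^2}{|t|^2N_0},\qquad
C(k)=\sumflat_{(a,tl)=1}c_{tla}\psi_3(a)\leg ak,
\end{equation}
for some twist $\psi_3$ involving only primes dividing $3t$. We have again suppressed a power of $|a|$.

Open $c_{tla}$, write $tl=d_1d_2$, and remove the coprimality of $v$ and $m$ with a M\"obius variable $z$. This gives
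\[
|C(k)|\le\sum_{d_1d_2=tl}\sum_z|G(k)H(k)|.
\]
Here $G(k)$ is a smooth sum of $\overline{g(v)}\psi_4(v)(\frac vk)$ of length $V_0/|d_1z|$, and $H(k)$ is a weighted sum of the type \eqref{eq:lindelof}, with twist $\psi_5\cdot(\frac\cdot k)$ and length $M_0/|d_2z|$. The twists $\psi_4,\psi_5$ involve only primes dividing $3qhv_2tlz$. For each $d_1,d_2,z$, call $k$ \emph{exceptional} if $\psi_5\cdot(\frac\cdot k)$ is induced by the trivial character.

For nonexceptional $k$ we have $|H(k)|^2\lle M_0/|d_2z|$. On fixing the powerful part of $k$, Proposition \ref{prop:sieve} gives
\[
\sum_{|k|\le K}|G(k)|^2\lle\frac{V_0}{|d_1z|}\big(K+K^{1/2}V_0\big).
\]
By Minkowski's inequality, these $k$ contribute $\lle A(A+V_0N_0^{1/2})/|tl|$ to \eqref{eq:dualcubic}.

The exceptional $k$ have a fixed cubefree part, so there are $O(K^{1/3})$ of them. For these, $\psi_4\cdot(\frac\cdot k)$ is a twist of level $Q|tlz|$. Using \eqref{eq:patterson} for $G$ and the trivial bound for $H$, we obtain
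\[
G(k)H(k)\lle V_0^{5/6}M_0Q^{1/6}|tl|^{-2/3}|z|^{-5/3}.
\]
These $k$ therefore contribute $\lle A(V_0Q)^{1/3}(M_0N_0)^{2/3}/|tl|$ to \eqref{eq:dualcubic}. Finally, $(V_0Q)^{1/3}(M_0N_0)^{2/3}\lle(|q|V)^{1/3}Y^{2/3}$. Summing over $t,l,e'$ gives $\Sigma\lle A\Delta_4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cubic}]
The linear sums are acceptable by Lemma \ref{lem:cubicI} and \eqref{eq:cubicrange}. For the bilinear sums we have $M\gg X^\delta V$ and $N\gg Y^{1/2}\ge X^{48\delta}V^2$. Hence, up to a power of $|q|$,
\[
\frac{V\Delta_4}Y\ll\frac VM+\frac{V^2}N+\frac{V^2}{MN^{1/2}}+\Big(\frac{V^4}Y\Big)^{1/3}\ll X^{-\delta},
\]
and Lemma \ref{lem:cubicII} applies.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:grh}}\label{sec:proofs}

We may assume that $\sigma>1$. Let $\mathfrak f_u$ be the conductor of $\chi_u\neq1$. The explicit formula reads
\begin{multline}\label{eq:explicit}
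\sum_{\gamma_u}\phi\Big(\gamma_u\frac L{2\pi}\Big)=\frac{\widehat\phi(0)}L\log\frac{|D_F||\mathfrak f_u|}{(2\pi)^{n_F}}
+\frac{n_F}L\int_{\mathbb R}\Re\frac{\Gamma'}\Gamma\Big(\frac12+\frac{2\pi ix}L\Big)\phi(x)\,dx\\
-\frac2L\Re\sum_{p,\ j\ge1}\chi_u(p^j)\frac{\log|p|}{|p|^{j/2}}\,\widehat\phi\Big(\frac{j\log|p|}L\Big).
\end{multline}
The integral and the terms with $p\in S$ do not depend on $u$, and they appear unchanged in \eqref{eq:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
When averaging the right-hand side of \eqref{eq:explicit}, we may add the $r$-th powers $u$. This costs $\lle X^{1/3+\sigma/2}$ before division by $W(X)=\varkappa X+O(X^{1/3})$.

We have
\[
\log|u|-\log|\mathfrak f_u|=\sum_{p^2\mid u}\big(\operatorname{ord}_pu-\one_{r\nmid\operatorname{ord}_pu}\big)\log|p|.
\]
By Lemma \ref{lem:count}, the average of this is $\sum_{p\notin S}c_p\log|p|+O(X^{-1/2+\eps})$. The same lemma with $w(x)\log x$ in place of $w(x)$ gives the average of $\log|u|$. This accounts for the first line of \eqref{eq:main}.

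Split the sum over $p\notin S$ smoothly at $|p^j|\asymp X^{1/2}$. By reciprocity, $\chi_u(p^j)=(\frac{p^j}{u'})$ if $u=p^{ri}u'$ with $i\ge0$ and $p\nmid u'$; otherwise $\chi_u(p^j)=0$. Lemma \ref{lem:count}, applied for each $i$, gives
\[
\sum_{u\in\cU}w\Big(\frac{|u|}X\Big)\chi_u(p^j)=\one_{r\mid j}\,\pi_p\varkappa X+O(X^\eps|p|^{j/2}).
\]
So the small prime powers give the last sum in \eqref{eq:main}, with an error $O(X^{-1/12+\eps})$ which includes the cost of completing that sum.

For the large prime powers we replace $\chi_u(p^j)$ by $(\frac{p^j}u)$. The two differ only if $p^r\mid u$, so this changes the average by $O(X^{-1/4})$. A smooth dyadic partition and Proposition \ref{prop:primes} with $q=1$ show that what remains is bounded by a negative power of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grh}]
For squarefree $u$ we have $\mathfrak f_u=u$ and $\chi_u(n)=(\frac nu)$ for all $n\in\cI$. Make these substitutions in \eqref{eq:explicit}, sum over all $u\in\cU$ that are not $r$-th powers, and insert $\mu^2(u)=\sum_{a^2\mid u}\mu(a)$. Under GRH the sum over primes is $\lle1$ for each such $u$. Hence, for a small fixed $\delta_0>0$, the terms with $|a|>X^{\delta_0}$ contribute $\lle X^{1-\delta_0}$.

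For $|a|\le X^{\delta_0}$ we add the $r$-th powers, at a total cost $\lle X^{1/3+\sigma/2}$. This is acceptable because $\sigma<\frac43$. If $\delta_0$ is small enough, Proposition \ref{prop:primes} or \ref{prop:cubic} with $q=a^2$ gives a power saving for the large prime powers. Lemma \ref{lem:count} evaluates the total weight, the average of $\log|u|$ and the small prime powers. The local density at $p$ is
\[
\Big(1-\frac1{|p|}\Big)\sum_{(a,p)=1}\frac{\mu(a)}{|a|^2}\bigg/\sum_a\frac{\mu(a)}{|a|^2}=\frac{|p|}{|p|+1},
\]
as claimed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\phi\ge0$ with $\phi(0)=1$. Under GRH, Theorem \ref{thm:grh} bounds the weighted proportion of $u$ with $L(\frac12,\chi_u)=0$ by $\widehat\phi(0)+o(1)$. Approximating $(\sin(\pi\sigma x)/(\pi\sigma x))^2$, we can make $\widehat\phi(0)$ arbitrarily close to $1/\sigma$. Now let $w$ approximate the indicator function of $(0,1]$, and let $\sigma$ tend to $\frac43$ or $\frac54$.
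\end{proof}

\end{document}
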